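\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\yield}{\triangleleft}
\newcommand{\comp}[1]{\mathcal{G}(#1)}
\newcommand{\defi}[1]{\mathrm{def}(#1)}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\begin{document}

\title[Basilica Decomposition]{A Short Proof of the Basilica Decomposition in Matching Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonical decompositions describe all the maximum matchings of a graph at once. Kita's \emph{basilica decomposition} does so for an arbitrary graph, by means of (i) a partial order on the factor-components, (ii) a generalization of the Kotzig-Lov\'asz decomposition, and (iii) a relationship between the two. The known proofs of (i) and (iii) go through a long analysis of alternating ears. We give a short proof of the whole theorem from first principles. Its core is one fact about perfect matchings: if two vertices of different factor-components reach each other by alternating paths that start with matching edges, then deleting both vertices leaves a graph with a perfect matching. This fact is proved by splicing paths twice, and it yields both the antisymmetry in (i) and the relationship (iii).
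\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the basilica decomposition theorem. We begin with an outline of the theorem and of the proof.

Much of matching theory~\cite{lp} rests on \emph{canonical decompositions}, which are determined by the graph alone and so carry information on every maximum matching. The classical ones are the Dulmage-Mendelsohn, Kotzig-Lov\'asz, and Gallai-Edmonds decompositions. The first two concern special classes of graphs, and the third is trivial when there is a perfect matching.

Kita filled this gap with the \emph{basilica decomposition}, first for graphs with perfect matchings~\cite{kita2012} and then for all graphs~\cite{kita2017}. It is stated in terms of \emph{factor-components}, the pieces of a graph that are held together by edges of maximum matchings, and it has three parts.
\begin{enumerate}
\item A canonical relation on the factor-components is a partial order.
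\item A canonical relation on the vertices of each factor-component is an equivalence relation.
\item Each connected piece of what lies above a factor-component is attached to just one of its equivalence classes.
\end{enumerate}

The difficult assertions are the antisymmetry in (i) and the relationship (iii). We obtain both from one short argument about alternating paths. The theorem is proved for all graphs, and no result from the literature is assumed.

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:aim} states the theorem and compares our proof with earlier work. Section~\ref{sec:basic} proves four elementary lemmas, and Section~\ref{sec:paths} contains the main argument. Parts (i), (ii), and (iii) are deduced in Sections~\ref{sec:order}, \ref{sec:part}, and \ref{sec:rel}, respectively. Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

\subsection{Graphs}
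Graphs are finite and loopless. For a set $X$ of vertices of $G$, we write $G[X]$ for the induced subgraph, $G/X$ for the graph obtained by contracting $X$ to one vertex, and $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$. An edge \emph{leaves} $X$ if exactly one of its ends is in $X$. A subgraph may stand for its vertex set. The subpath of a path $P$ between $x$ and $y$ is $xPy$, and $+$ denotes union. A single vertex is a path.

\subsection{Matchings}
The \emph{deficiency} $\defi{G}$ is the number of vertices exposed by a maximum matching. A graph is \emph{factorizable} if it has a perfect matching, and \emph{factor-critical} if deleting any one vertex makes it factorizable. The one-vertex graph is factor-critical.

Let $M$ be a matching. An \emph{$M$-path from $u$} is a path starting at $u$ whose first, third, fifth, \dots\ edges belong to $M$. As in~\cite{kita2017}, it is \emph{saturated} if its length is odd and \emph{forwarding} if its length is even, possibly zero. We say that
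\begin{itemize}
\item $u$ \emph{reaches} $v$ if there is an $M$-path from $u$ to $v$, and
\item $u$ is \emph{linked} to $v$ if there is a saturated path from $u$ to $v$.
\end{itemize}
Being linked is symmetric, and no vertex is linked to itself. A vertex reaches a subgraph if it reaches one of its vertices. It does so \emph{within $X$} if the path can be chosen with all its vertices in $X$.

We use the following without comment. An initial segment of an $M$-path is an $M$-path. So is a forwarding path to $x$ followed by an $M$-path from $x$, if the two share only $x$. Two disjoint saturated paths joined end to end by an edge form a saturated path.

\subsection{Factor-components}
An edge of $G$ is \emph{allowed} if it lies in some maximum matching. Consider the spanning subgraph formed by the allowed edges. The vertex sets of its connected components induce the \emph{factor-components} of $G$, and $\comp{G}$ denotes the set of these. A set of vertices is \emph{separating} if no allowed edge leaves it, that is, if it is a possibly empty union of vertex sets of factor-components.

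\section{The Basilica Decomposition and Aim of This Study}\label{sec:aim}

\subsection{Statement of the Theorem}
The following notions are those of~\cite{kita2017}. Let $G$ be any graph.

\begin{definition}
A \emph{critical-inducing set} for $H\in\comp{G}$ is a separating set $X\supseteq V(H)$ such that $G[X]/H$ is factor-critical. For $H,I\in\comp{G}$, write $H\yield I$ if some critical-inducing set for $H$ contains $V(I)$. Let $U(H)$ be the union of the sets $V(I)$ with $H\yield I$ and $I\neq H$.
\end{definition}

Thus $U(H)$ is the union of the sets $X\setminus V(H)$ over all critical-inducing sets $X$ for $H$.

\begin{definition}
For $u,v\in V(G)$, write $u\sim_G v$ if $u$ and $v$ lie in the same factor-component and either $u=v$ or $\defi{G-u-v}>\defi{G}$.
\end{definition}

\begin{theorem}[Kita {\cite[Theorems 6.14, 7.5, and 8.5]{kita2017}}]\label{thm:main}
Every graph $G$ has the following properties.
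\begin{enumerate}
\item\label{main:order} The relation $\yield$ is a partial order on $\comp{G}$.
\item\label{main:sim} The relation $\sim_G$ is an equivalence relation on $V(G)$.
\item\label{main:rel} For each $H\in\comp{G}$ and each connected component $K$ of $G[U(H)]$, the set $N_G(K)\cap V(H)$ lies in one equivalence class of $\sim_G$.
\end{enumerate}
\end{theorem}

For a factorizable graph with a single factor-component, part~\ref{main:sim} is the classical theorem of Kotzig and Lov\'asz; see~\cite{lp}.

\subsection{Known Proofs}
The proofs we know of are those in~\cite{kita2012} and~\cite{kita2017}. Both build critical-inducing sets out of alternating ears. The first uses induction on sequences of ears. The second uses maximal sets with an auxiliary property $\Psi$, which records paths back to an initial ear. It then proves antisymmetry by a case analysis of alternating circuits. Part~\ref{main:rel} takes a further argument, which uses antisymmetry to show that the ends of an ear are equivalent and then glues together sets with property $\Psi$. Factor-components without perfect matchings are treated separately, through the sets $D(G)$, $A(G)$, and $C(G)$ of Gallai and Edmonds.

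Kita also used the decomposition to determine which vertices reach which. In particular, for factorizable graphs the non-reachability in Lemma~\ref{lem:upper} below appears in~\cite{kitabarrier,kitathird}, and Proposition~\ref{prop:mutual} can be deduced from the nonbipartite Dulmage-Mendelsohn decomposition~\cite{kitadm}. Those papers take Theorem~\ref{thm:main} as their starting point.

\subsection{The New Proof}
We reverse this dependence. Our contribution is the direct proof of Propositions~\ref{prop:mutual} and~\ref{prop:oneway}, from which antisymmetry and part~\ref{main:rel} follow in a few lines, independently of each other. This replaces Lemmas 4.8, 6.5, 6.6, 6.9--6.13, and 8.2--8.4, Proposition 4.9, and Theorem 4.10 of~\cite{kita2017}, as well as the case analyses in its Theorems 6.14 and 8.5.

The other ingredients are not new, although we prove them all. The splicing in Lemma~\ref{lem:splice} is a standard step, used throughout~\cite{kita2017}. Proposition~\ref{prop:inside}, Lemmas~\ref{lem:criterion} and~\ref{lem:trans}, and the proof of part~\ref{main:sim} are condensed from Proposition 5.1, Lemmas 6.4 and 6.7, and Theorem 7.5 there. The added vertices of Lemma~\ref{lem:hat}, which let us dispense with $D(G)$, $A(G)$, and $C(G)$, are the usual device for deriving Berge's formula from Tutte's theorem.

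\section{Basic Properties}\label{sec:basic}

\subsection{On Alternating Paths}
In this subsection, $F$ is a graph with a perfect matching $M$.

\begin{lemma}\label{lem:linked}
Distinct vertices $u$ and $v$ are linked if and only if $F-u-v$ is factorizable. In particular, an edge is allowed if and only if its ends are linked.
\end{lemma}
\begin{proof}
If $P$ is a saturated path between $u$ and $v$, then $M\triangle E(P)$ is a perfect matching of $F-u-v$. If $M'$ is a perfect matching of $F-u-v$, then $u$ and $v$ are the only vertices of degree one in $M\triangle M'$, and the path joining them there is saturated.
\end{proof}

\begin{lemma}\label{lem:neighbor}
If $u$ is linked to $x$, then $u$ reaches every neighbor of $x$.
\end{lemma}
\begin{proof}
Take a saturated path from $u$ to $x$. A neighbor of $x$ either lies on it or can be appended to it.
\end{proof}

\begin{lemma}[Splicing]\label{lem:splice}
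Let $P$ be an $M$-path from $u$ that meets a saturated path $Q$, and let $x$ be the first vertex of $P$ on $Q$. Then $uPx+xQt$ is a saturated path for some end $t$ of $Q$. Hence a vertex that reaches $Q$ is linked to an end of $Q$.
\end{lemma}
\begin{proof}
The edge of $M$ at $x$ lies on $Q$, so it does not lie on $uPx$. Thus $uPx$ is forwarding. Leave $x$ along this edge and follow $Q$ to an end $t$. Then $xQt$ is saturated and shares only $x$ with $uPx$.
\end{proof}

\subsection{On Maximum Matchings}
Given any graph $G$, let $\hat G$ be obtained by adding $\defi{G}$ new vertices, adjacent to one another and to all of $V(G)$. The next lemma lets us work with perfect matchings only.

\begin{lemma}\label{lem:hat}
The graph $\hat G$ is factorizable and has the following properties.
\begin{enumerate}
\item\label{hat:max} The maximum matchings of $G$ are the sets $M\cap E(G)$, where $M$ is a perfect matching of $\hat G$. Hence each $H\in\comp{G}$ lies in a factor-component $\hat H$ of $\hat G$.
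\item\label{hat:def} For distinct $u,v\in V(G)$, the graph $\hat G-u-v$ is factorizable if and only if $\defi{G-u-v}\le\defi{G}$.
\item\label{hat:sep} If $Y$ is separating in $G$ and $G[Y]$ is factorizable, then $Y$ is separating in $\hat G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a matching of $G$, or of $G-u-v$, expose $k$ vertices of that graph. Then $k\equiv\defi{G}\pmod 2$. So edges at the new vertices can complete it to a perfect matching of $\hat G$, or of $\hat G-u-v$, exactly when $k\le\defi{G}$. This proves factorizability, \ref{hat:max}, and~\ref{hat:def}.

In~\ref{hat:sep}, a maximum matching of $G$ has no edge leaving $Y$, so by maximality it matches $Y$ perfectly. By~\ref{hat:max}, so does every perfect matching of $\hat G$.
\end{proof}

\section{Structure of Alternating Paths in Factorizable Graphs}\label{sec:paths}

In this section, $F$ is again a graph with a perfect matching $M$, and $H$ is a factor-component of $F$. We first consider paths inside $H$.

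\begin{proposition}[Kita~\cite{kita2012,kita2017}]\label{prop:inside}
Every vertex $u$ of $H$ reaches every vertex of $H$ within $V(H)$.
\end{proposition}
\begin{proof}
Perfect matchings of $F$ restrict to perfect matchings of $H$, so $H$ is connected by its own allowed edges, and we may assume $F=H$. As $u$ reaches itself, it suffices to show that if $u$ reaches $x$ and $xy$ is allowed, then $u$ reaches $y$. By Lemma~\ref{lem:linked} there is a saturated path between $x$ and $y$, so by Lemma~\ref{lem:splice}, $u$ is linked to $y$ or to $x$. In the latter case, apply Lemma~\ref{lem:neighbor}.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:mutual}
Let $u\in V(H)$ and $v\in V(F)\setminus V(H)$. If $u$ reaches $v$ and $v$ reaches $H$, then $u$ and $v$ are linked.
\end{proposition}
\begin{proof}
Take an $M$-path from $v$ to $H$. Let $y$ be its first vertex in $H$, let $z$ be the preceding vertex, and let $Q$ be the part from $v$ to $z$. The edge $zy$ leaves $H$, so it is not allowed, and in particular it is not in $M$. Thus $Q$ is a saturated path disjoint from $H$. By Lemma~\ref{lem:linked}, $y$ and $z$ are not linked.

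Let $P$ be an $M$-path from $u$ to $v$, and let $x$ be its first vertex on $Q$. By Lemma~\ref{lem:splice}, either $u$ is linked to $v$ and we are done, or
\[
R:=uPx+xQz
\]
is a saturated path.

By Proposition~\ref{prop:inside}, $H$ contains an $M$-path $L$ from $y$ to $u$. Let $w$ be its first vertex on $R$. Since $y$ is not linked to $z$, Lemma~\ref{lem:splice} shows that
\[
S:=yLw+wRu
\]
is a saturated path. Now $L$ avoids $Q$, because it lies in $H$. In particular, $w$ precedes $x$ on $R$, so $wRu$ also avoids $Q$ by the choice of $x$. Hence $Q$ and $S$ are disjoint, and $Q+zy+S$ is a saturated path between $v$ and $u$.
\end{proof}

Combined with Lemma~\ref{lem:neighbor}, this conclusion spreads through a connected subgraph.

\begin{proposition}\label{prop:oneway}
Let $K$ be a connected subgraph of $F-V(H)$ all of whose vertices reach $H$. If $u\in V(H)$ has a neighbor in $K$, then $u$ does not reach $K$.
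\end{proposition}
\begin{proof}
If $u$ reaches a vertex $v$ of $K$, then $u$ is linked to $v$ by Proposition~\ref{prop:mutual}, and so it reaches all neighbors of $v$ by Lemma~\ref{lem:neighbor}. As $K$ is connected, $u$ is then linked to every vertex of $K$, including a neighbor of $u$. By Lemma~\ref{lem:linked}, an allowed edge leaves $H$, which is impossible.
\end{proof}

\section{Partially Ordered Structure}\label{sec:order}

From now on, $G$ is an arbitrary graph and $M$ is a fixed perfect matching of $\hat G$. The words ``reaches'' and ``linked'' refer to $\hat G$ and $M$. By Lemma~\ref{lem:hat}\ref{hat:max}, the edges of $M\cap E(G)$ are allowed in $G$. We first describe critical-inducing sets by paths.

\begin{lemma}\label{lem:criterion}
Let $H\in\comp{G}$, and let $X\supseteq V(H)$ be separating in $G$. Then $X$ is critical-inducing for $H$ if and only if every vertex of $X$ reaches $H$ within $X$. In that case, $X\setminus V(H)$ is disjoint from $\hat H$.
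\end{lemma}
\begin{proof}
The set $Y:=X\setminus V(H)$ is separating in $G$. Let $h$ be the contracted vertex of $J:=G[X]/H$. Either condition makes $G[Y]$ factorizable. Under the first, this is because $G[Y]=J-h$. Under the second, the edge of $M$ at each vertex of $Y$ is an edge of $G$, so it is allowed in $G$ and stays in $Y$. By Lemma~\ref{lem:hat}\ref{hat:sep}, we may therefore assume that $Y$ is separating in $\hat G$. Then $Y$ is disjoint from $\hat H$, and the edges of $M$ inside $Y$ form a matching $M_Y$ of $J$ that exposes only $h$.

Let $x\in Y$. Taking symmetric differences with $M_Y$, as in Lemma~\ref{lem:linked}, we see that $J-x$ is factorizable if and only if $J$ has an $M_Y$-path from $x$ to $h$. As no edge of $M$ leaves $Y$, such paths correspond to the $M$-paths from $x$ in $G[X]$ that end at their first vertex in $H$.
\end{proof}

This description gives transitivity.

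\begin{lemma}\label{lem:trans}
If $H_1\yield H_2$ and $H_2\yield H_3$, then $H_1\yield H_3$.
\end{lemma}
\begin{proof}
For $i=1,2$, let $X_i$ be a critical-inducing set for $H_i$ that contains $V(H_{i+1})$. By Lemma~\ref{lem:criterion}, every vertex of $X_i$ reaches $H_i$ within $X_i$, and it suffices to show that each $x\in X_2\setminus X_1$ reaches $H_1$ within $X_1\cup X_2$. Follow an $M$-path in $G[X_2]$ from $x$ to $H_2$ up to its first vertex $y$ in $X_1$. The edge by which it enters $X_1$ is not allowed in $G$, so this segment is forwarding. Continue along an $M$-path in $G[X_1]$ from $y$ to $H_1$.
\end{proof}

The next lemma serves both for antisymmetry and for part~\ref{main:rel}.

\begin{lemma}\label{lem:upper}
Let $H\in\comp{G}$, and let $K$ be a connected component of $G[U(H)]$. Then $N_G(K)\cap V(H)$ is nonempty, and none of its vertices reaches $K$.
\end{lemma}
\begin{proof}
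Each vertex of $K$ lies in $X\setminus V(H)$ for some critical-inducing set $X$ for $H$. By Lemma~\ref{lem:criterion}, it lies outside $\hat H$ and reaches $H$ within $X$. Until such a path enters $H$, it stays in $U(H)$ and hence in $K$. This proves the first assertion. The second is Proposition~\ref{prop:oneway} applied to $\hat G$, $\hat H$, and $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:order}]
The set $V(H)$ is critical-inducing for $H$, so $\yield$ is reflexive. It is transitive by Lemma~\ref{lem:trans}. Let $H\yield I$ with $H\neq I$. Being connected, $I$ lies in a connected component of $G[U(H)]$. By Lemma~\ref{lem:upper}, some vertex of $H$ does not reach $I$. By Lemma~\ref{lem:criterion}, this vertex lies in no critical-inducing set for $I$, so $I\yield H$ fails.
\end{proof}

\section{The Generalized Kotzig-Lov\'asz Decomposition}\label{sec:part}

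By Lemmas~\ref{lem:linked} and~\ref{lem:hat}\ref{hat:def}, any vertices $u$ and $v$ of the same factor-component of $G$ satisfy
\begin{equation}\label{eq:sim}
u\sim_G v\quad\Longleftrightarrow\quad\text{$u$ and $v$ are not linked.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:sim}]
Only transitivity needs proof. Let $u\sim_G v$ and $v\sim_G w$, so that all three vertices lie in one $H\in\comp{G}$. By Proposition~\ref{prop:inside} applied to $\hat H$, the vertex $v$ reaches $u$. If there were a saturated path between $u$ and $w$, then Lemma~\ref{lem:splice} would link $v$ to $u$ or to $w$, contrary to~\eqref{eq:sim}. Hence $u\sim_G w$.
\end{proof}

\section{Relationship between the Order and the Partition}\label{sec:rel}

The last part is a second application of Lemma~\ref{lem:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:rel}]
Let $u,v\in N_G(K)\cap V(H)$. If $u$ were linked to $v$, then by Lemma~\ref{lem:neighbor} it would reach a neighbor of $v$ in $K$, contrary to Lemma~\ref{lem:upper}. Hence $u\sim_G v$ by~\eqref{eq:sim}.
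\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved all three parts of the basilica decomposition for arbitrary graphs, using only symmetric differences of matchings and the splicing of two paths. The two difficult assertions have a common cause. Every vertex of a connected piece above a factor-component reaches that factor-component, but the vertices at which the piece is attached cannot reach the piece. The supplementary properties and the algorithm in~\cite{kita2017} are not treated here.

\end{document}
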